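\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\usepackage{hyperref}
\usepackage{cite}

\title{Finite Sets of Auxiliary Fields for\\ ADHM Instanton Sigma Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Witten's $(0,4)$ linear sigma model realizes the ADHM construction on the string worldsheet. Its known off-shell formulations use infinitely many auxiliary fields, and so does the recent formulation of the complementary model. In this note we determine when finitely many are enough. Witten's general linear model with $n$ chiral fermions, which includes the original, complementary and complete models, closes off shell with $n$ auxiliary scalars whenever $4$ divides $n$. The nonlinear model of any $SO(n)$ instanton has a finite formulation if and only if $4$ divides $n$. For an arbitrary self-dual gauge field, a finite formulation exists near generic points if and only if the Ward bundle has a real holomorphic null subbundle of half rank there. A constant abelian self-dual field fails this test however many free fermions are added.
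\end{abstract}

\newpage
\tableofcontents
\newpage

\section{Introduction}

A heterotic sigma model with flat target space has $(0,4)$ supersymmetry when its chiral fermions couple to a self-dual gauge field. Witten \cite{Witten} found a class of linear sigma models in which the condition for this supersymmetry becomes the ADHM condition \cite{ADHM}. His Original Model preserves one factor of the automorphism group $SU(2)\times SU(2)'$ and reduces at low energy to the nonlinear model of an instanton. The Complementary Model of Ali and Ilahi \cite{AI} preserves the other factor. The Complete Model of Ali and Salih \cite{AS} contains both sets of couplings. In all of them the supersymmetry algebra closes only on the equations of motion.

The search for off-shell versions is as old as the models. For nonlinear models, Howe and Papadopoulos \cite{HP} obtained finite multiplets from a triplet of complex structures on the gauge bundle (see also \cite{HL}). This covers holonomy in $Sp(n/4)$, and in particular the basic $SU(2)$ instanton \cite{Lambert}. Galperin and Sokatchev found finite multiplets for the 't Hooft ansatz \cite{GS2}. For the linear model, Gates and Rana \cite{GR} tried the known finite multiplets and found that none admits Witten's Yukawa couplings. Galperin and Sokatchev \cite{GS} then formulated the Original Model in harmonic superspace \cite{GIKOS}, with infinitely many auxiliary fields. They also showed by counting that free chiral fermions must come in multiples of four if the auxiliary fields are finite in number. The infinite tower has been described as necessary for the ADHM model \cite{Lambert}, although Gates and Rana later called this conclusion premature \cite{GR2}.

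More recently Prabhakar and Ro\v cek \cite{PR} treated interacting linear models, including Witten's, in projective superspace. Ali, Ilahi, Salih and Thottoli \cite{AIST} gave the harmonic formulation of the Complementary Model and left the Complete Model as an open problem. Both works again use infinite multiplets.

The purpose of this note is to decide when the infinite tower can be avoided. Let $n$ be the number of real chiral fermions in the model under discussion. With the definition of a finite off-shell formulation given in Section \ref{susy}, we prove the following.

\begin{itemize}
\item[\bf I.] Every linear model in Witten's general class has an off-shell formulation with $n$ auxiliary scalars if $4\mid n$. For other $n$, at most three harmonic superfields are needed. If the potential has a zero, as it does in the Original, Complementary and Complete Models, then a finite formulation at that vacuum requires $4\mid n$ and at least $n$ auxiliary fields.

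\item[\bf II.] The nonlinear model of an $SO(n)$ ADHM instanton has a finite formulation if and only if $4\mid n$. It then has one on the whole target space, with $n+8k'$ bosonic and $8k'$ fermionic auxiliary fields for instanton number $k'$. No condition on the holonomy is needed.

\item[\bf III.] Let $A$ be any self-dual $SO(n)$ gauge field on a connected open set $U\subset\mathbb R^{4k}$. If its Ward bundle has a real null subbundle, as defined in Section \ref{short}, of degree $-d$ on twistor lines, then the model has a finite formulation on $U$ with $2d$ bosonic and $2d-n$ fermionic auxiliary fields. Conversely, a finite formulation on $U$ produces a real null subbundle over a dense open subset of $U$. For the converse it is enough that three supersymmetries close.

\item[\bf IV.] For every $n\ge2$ there is a constant self-dual field whose model has no finite formulation on any open set.
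\end{itemize}

Several ingredients are borrowed. The auxiliary scalars in I are of the type used by Berkovits \cite{Berkovits} for super Yang-Mills theory and studied systematically in Ref.~\cite{HG}. The shortening mechanism in III extends that of Ref.~\cite{GS2}, and the subbundle condition is an orthogonal analogue of the Atiyah-Ward ansatz \cite{AW}. The converse uses a family of nilpotent supercharges, as in the pure spinor method \cite{ESW}, together with a residue argument familiar from the theory of quadratic forms \cite{MH}.

The note is organized as follows. Section \ref{susy} fixes conventions and Section \ref{free} lists the free multiplets. Sections \ref{linear}, \ref{instanton} and \ref{short} contain the constructions in I, II and III. Section \ref{obstruction} proves the necessity statements in all three. Section \ref{constant} proves IV, and Section \ref{conclusions} contains our conclusions. Background on harmonic calculus is collected in Appendix \ref{app}.

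\section{Off-Shell (0,4) Supersymmetry}\label{susy}

We write $\partial=\partial_{--}$. The supercharges are odd derivations that commute with $\partial$ and $\partial_{++}$ and obey
\begin{equation}\label{alg}
\{Q_i,Q_j\}=2\delta_{ij}\partial,\qquad i,j=1,\dots,4 .
\end{equation}
The usual factors of $i$ are absorbed into the fermions, so complex conjugation acts only on coefficients. A dot denotes the Euclidean product, extended bilinearly to complex vectors. The sign $\simeq$ means equality up to total derivatives.

In spinor notation
\begin{equation}\label{spinor}
(Q_{AA'})=\frac12\begin{pmatrix}Q_1+iQ_2&Q_3+iQ_4\\-Q_3+iQ_4&Q_1-iQ_2\end{pmatrix},\qquad
\{Q_{AA'},Q_{BB'}\}=\epsilon_{AB}\epsilon_{A'B'}\partial ,
\end{equation}
with $\epsilon_{12}=1$. The same rule converts any other index $i$ into a pair $AA'$.

Suppose a model satisfies Eqn.~(\ref{alg}) on its field equations. A {\it finite off-shell formulation} of it consists of finitely many additional real fields $f$, of either statistics, together with a real action $S$ and real transformations $Q_i$ that have the following properties.
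\begin{itemize}
\item[(a)] The Lagrangian and the transformations depend on the fields and finitely many of their derivatives, and not explicitly on the worldsheet point. They are real analytic near the vacua under consideration.
\item[(b)] $S$ is invariant, and Eqn.~(\ref{alg}) holds identically on all fields.
\item[(c)] The fields $f$ are auxiliary in the usual sense \cite{BBH}. That is, after a shift of $f$ by local functions of the original fields, $\delta S/\delta f$ and $f$ generate the same differential ideal. Setting $f=0$ gives back the original action, and the original fields transform as before up to field equations.
\end{itemize}
We do not assume Lorentz covariance, R-symmetry, linearity or any assignment of dimensions. On a target region that is not contractible we allow $f$ to take values in a vector bundle.

\section{Free Supermultiplets}\label{free}

Let $e_i=(1,\mathbf i,\mathbf j,\mathbf k)$ be the quaternion units. The fundamental scalar multiplet $(X,\psi)$ takes values in $\mathbb H^k=\mathbb R^{4k}$ and the twisted multiplet $(\phi,\chi)$ in $\mathbb H^{k'}$. They transform as
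\begin{equation}\label{scalars}
Q_iX=e_i\psi,\quad Q_i\psi=\bar e_i\partial X,\qquad
Q_i\phi=\bar e_i\chi,\quad Q_i\chi=e_i\partial\phi .
\end{equation}
These transformations close off shell, because $e_i\bar e_j+e_j\bar e_i=\bar e_ie_j+\bar e_je_i=2\delta_{ij}$. The Lagrangians
\begin{equation}
\mathcal L_X=\tfrac12\partial X\cdot\partial_{++}X-\tfrac12\psi\cdot\partial_{++}\psi,\qquad
\mathcal L_\phi=\tfrac12\partial\phi\cdot\partial_{++}\phi-\tfrac12\chi\cdot\partial_{++}\chi
\end{equation}
give separately invariant actions. In the usual complex coordinates the first rule reads $Q_{AA'}X^{BY}=\delta_A^B\psi^Y_{A'}$, with $Y=1,\dots,2k$.

There are two standard off-shell descriptions of free chiral fermions $\lambda\in\mathbb R^n$. If $4\mid n$, choose real $n\times n$ matrices with
\begin{equation}\label{cliff}
\Gamma_i\Gamma_j^T+\Gamma_j\Gamma_i^T=\Gamma_i^T\Gamma_j+\Gamma_j^T\Gamma_i=2\delta_{ij},\qquad \Gamma_1=1 .
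\end{equation}
Left multiplication by $e_i$ or by $\bar e_i$ on $\mathbb H^{n/4}$ will do. The minimal multiplet \cite{HP,GR} is
\begin{equation}\label{minimal}
Q_i\lambda=\Gamma_iF,\qquad Q_iF=\Gamma_i^T\partial\lambda,\qquad
\mathcal L=-\tfrac12\lambda\cdot\partial\lambda+\tfrac12F\cdot F .
\end{equation}

The harmonic multiplet \cite{GS} exists for every $n$. Put $Q^\pm_{A'}=u^{\pm A}Q_{AA'}$, so that $\{Q^+_{A'},Q^-_{B'}\}=\epsilon_{A'B'}\partial$. The components $\Lambda$, $g_{A'}$ and $\sigma$ of an analytic superfield are functions of the harmonics, of charges $0$, $-1$ and $-2$. They transform as
\begin{equation}\label{harm}
\begin{aligned}
Q^+_{A'}\Lambda&=0,& Q^+_{A'}g_{B'}&=\epsilon_{A'B'}\partial\Lambda,& Q^+_{A'}\sigma&=-\partial g_{A'},\\
Q^-_{A'}\Lambda&=g_{A'},& Q^-_{A'}g_{B'}&=\epsilon_{A'B'}\sigma,& Q^-_{A'}\sigma&=0 .
\end{aligned}
\end{equation}
The superfield $D^{++}\Lambda$ is also analytic. Its components are $D^{++}\Lambda$, $D^{++}g_{A'}$ and $D^{++}\sigma-\partial\Lambda$. Hence
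\begin{equation}\label{LH}
\begin{aligned}
\mathcal L_H&=\tfrac12\int du\;Q^-_1Q^-_2(\Lambda\cdot D^{++}\Lambda)\\
&=\int du\,\big(-\tfrac12\Lambda\cdot\partial\Lambda+\sigma\cdot D^{++}\Lambda+g_2\cdot D^{++}g_1\big)
\end{aligned}
\end{equation}
gives an invariant action. The physical fermion is $\lambda=\int du\,\Lambda$. The fields $\Lambda-\lambda$, $g$ and $\sigma$ are auxiliary.

Both multiplets, and any direct sum of them, have the form
\begin{equation}\label{form}
Q_i\lambda=\mathsf a_if,\qquad Q_if=\mathsf b_i\partial\lambda+\mathsf c_if,\qquad
\mathcal L=-\tfrac12\lambda\cdot\partial\lambda+\mathcal L_{\rm aux}(f),
\end{equation}
where $\mathsf a_i,\mathsf b_i,\mathsf c_i$ are field-independent linear operators and $\mathcal L_{\rm aux}$ is quadratic.

\section{General ADHM Interaction}\label{linear}

Witten's general model \cite{Witten} is specified by four functions $C_i(X,\phi)\in\mathbb R^n$ that satisfy
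\begin{equation}\label{W}
Q_iC_j+Q_jC_i=2\delta_{ij}\Upsilon,\qquad C_i\cdot C_j=2\delta_{ij}V .
\end{equation}
These equations also define the Yukawa term $\Upsilon$ and the potential $V$. The first is solved by
\begin{equation}
C^a_{AA'}=M^a_{AA'}+N^a_{A'Y}X_A{}^Y+D^a_{AY'}\phi_{A'}{}^{Y'}+E^a_{YY'}X_A{}^Y\phi_{A'}{}^{Y'}
\end{equation}
with constant tensors, into which we absorb the mass parameter. The second is the generalized ADHM condition. The Original Model has $M=N=0$ and the Complementary Model has $M=D=0$. The Complete Model takes the direct sum of one $C$ of each kind. The on-shell theory is
\begin{equation}\label{LW}
\mathcal L_W=\mathcal L_X+\mathcal L_\phi-\tfrac12\lambda\cdot\partial\lambda+\lambda\cdot\Upsilon-V,\qquad Q_i\lambda=C_i .
\end{equation}
For each fixed $i$ we have $\Upsilon=Q_iC_i$ and $V=\frac12C_i\cdot C_i$. Therefore
\begin{equation}\label{ids}
Q_i\Upsilon=\partial C_i,\qquad Q_iV=C_i\cdot\Upsilon ,
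\end{equation}
and these two identities give $Q_i\mathcal L_W\simeq0$.

Now take any free multiplet of the form (\ref{form}). Keep Eqn.~(\ref{scalars}), put $\mathcal E=\partial\lambda-\Upsilon$, and define
\begin{equation}\label{subst}
Q_i\lambda=C_i+\mathsf a_if,\qquad Q_if=\mathsf b_i\mathcal E+\mathsf c_if,\qquad
\mathcal L=\mathcal L_W+\mathcal L_{\rm aux}(f).
\end{equation}
By Eqn.~(\ref{ids}), $Q_i\mathcal E=\partial(\mathsf a_if)$. Thus the pair $(\mathcal E,f)$ transforms exactly as $(\partial\lambda,f)$ does in the free theory. Closure and invariance in the free theory are identities among linear operators, and they remain true when $\partial\lambda$ is replaced by an arbitrary field. This gives closure on $f$ at once. On $\lambda$ it gives
\begin{equation}
\{Q_i,Q_j\}\lambda=2\delta_{ij}\Upsilon+2\delta_{ij}\mathcal E=2\delta_{ij}\partial\lambda .
\end{equation}
Finally $Q_i\mathcal L\simeq-(\mathsf a_if)\cdot\mathcal E+Q_i\mathcal L_{\rm aux}$. This is the free variation with $\partial\lambda$ replaced by $\mathcal E$, so it is a total derivative.

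When $4\mid n$ we may use the minimal multiplet. The result is
\begin{equation}\label{finite}
\boxed{\;Q_i\lambda=C_i+\Gamma_iF,\qquad Q_iF=\Gamma_i^T(\partial\lambda-\Upsilon),\qquad
\mathcal L=\mathcal L_W+\tfrac12F\cdot F .\;}
\end{equation}
No compatibility between $\Gamma_i$ and $C_i$ is required. This does not contradict Ref.~\cite{GR}, where the free transformation laws were kept and the whole interaction was placed in the action. With $\Gamma_i=e_i$ the $SU(2)'$ symmetry of the Original Model is preserved, with $F$ transforming as doublets. With $\Gamma_i=\bar e_i$ the same holds for the $SU(2)$ symmetry of the Complementary Model.

As an example take the Complete Model with $k=k'=1$ and instanton sizes $\rho$ and $\omega$. Up to normalization it has $\lambda\in\mathbb H^4$ and
\begin{equation}
\begin{aligned}
C_i&=(\bar Xe_i\phi,\ \rho e_i\phi,\ \bar\phi\bar e_iX,\ \omega\bar e_iX),\\
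\Upsilon&=(\bar\psi\phi+\bar X\chi,\ \rho\chi,\ \bar\chi X+\bar\phi\psi,\ \omega\psi),\\
2V&=2|X|^2|\phi|^2+\rho^2|\phi|^2+\omega^2|X|^2 .
\end{aligned}
\end{equation}
Sixteen real auxiliary fields take it off shell.

For general $n=4l+r$ with $0\le r\le3$, we apply Eqn.~(\ref{subst}) to the sum of a minimal multiplet of $4l$ fermions and $r$ harmonic multiplets. One may also use harmonic multiplets throughout. Their analyticity condition is then deformed to $Q^+_{A'}\Lambda=u^{+A}C_{AA'}$, a harmonic counterpart of the projective construction of Ref.~\cite{PR}. In particular one set of harmonic variables suffices for the Complete Model. This proves the existence statements in I.

\section{Instanton Gauge Field}\label{instanton}

We first recall the nonlinear model. Let $A$ be a real analytic $SO(n)$ gauge field on $U\subset\mathbb R^{4k}$, with curvature $\mathcal F$. It is self-dual if
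\begin{equation}\label{SD}
[\nabla^+_Y,\nabla^+_Z]=0,\qquad \nabla^+_Y=u^{+A}(\partial_{AY}+A_{AY}).
\end{equation}
Put $\mathcal A_i=A_\mu Q_iX^\mu$ and $\nabla_i=Q_i+\mathcal A_i$. Then
\begin{equation}
Q_i\mathcal A_j+Q_j\mathcal A_i+\{\mathcal A_i,\mathcal A_j\}
=2\delta_{ij}A_\mu\partial X^\mu+\mathcal F_{\mu\nu}Q_iX^\mu Q_jX^\nu .
\end{equation}
By Eqn.~(\ref{SD}) the last term vanishes when both indices are contracted with a null vector $u^Av^{A'}$. The right side is therefore $2\delta_{ij}\Omega$, where
\begin{equation}\label{Omega}
\Omega=A_\mu\partial X^\mu+\tfrac12\mathcal F_{\mu\nu}Q_1X^\mu Q_1X^\nu .
\end{equation}
Let $\mathcal D=\partial+\Omega$. Since $\Omega=Q_i\mathcal A_i+\mathcal A_i^2$ for each $i$, we have
\begin{equation}\label{cov}
\{\nabla_i,\nabla_j\}-2\delta_{ij}\mathcal D=\{Q_i,Q_j\}-2\delta_{ij}\partial,\qquad[\nabla_i,\mathcal D]=0 .
\end{equation}
The on-shell model for chiral fermions $\xi\in\mathbb R^n$ is
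\begin{equation}\label{LA}
\mathcal L_A=\mathcal L_X-\tfrac12\xi\cdot\mathcal D\xi,\qquad Q_i\xi=-\mathcal A_i\xi .
\end{equation}
Its vacua are the constant values of $X$ in $U$.

ADHM data for $SO(n)$, in the form used in Refs.~\cite{Witten,GS}, consist of a real tensor $B^a_{AY'}(X)$ with $a=1,\dots,n+4k'$. It is affine in $X$ and obeys $B^a_{AY'}B^a_{BZ'}=\epsilon_{AB}R_{Y'Z'}$ with $R$ everywhere invertible. The couplings $C^a_{AA'}=B^a_{AY'}\phi_{A'}{}^{Y'}$ satisfy Eqn.~(\ref{W}). In real notation $C_1=B(X)\phi$, where $B$ is an injective $(n+4k')\times4k'$ matrix whose image contains all the $C_i$. If $v(X)$ is an orthonormal frame of $\ker B^T$, the instanton is $A=v^Tdv$. For $k=1$, every self-dual $SO(n)$ field of finite action arises in this way \cite{ADHM,Uhl}.

Let $4\mid n$. We apply Eqn.~(\ref{finite}) to the $n+4k'$ fermions $\lambda$ and omit the term $\mathcal L_\phi$. Since that term is invariant by itself, closure and invariance are unaffected. Using $Q_1\lambda=C_1+F$, the remaining Lagrangian can be written as
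\begin{equation}\label{LIR}
\mathcal L'=\mathcal L_X+Q_1\big(\tfrac12\lambda\cdot Q_1\lambda-\lambda\cdot B\phi\big).
\end{equation}

It remains to check property (c). Decompose
\begin{equation}
\lambda=v\xi+B(B^TB)^{-1}\kappa,\qquad H=\nabla_1\xi,\qquad G=Q_1\kappa .
\end{equation}
The change of variables from $(\lambda,F)$ to $(\xi,\kappa,H,G)$ is algebraic and invertible. The last term of Eqn.~(\ref{LIR}) becomes $-Q_1(\kappa\cdot\phi)=-G\cdot\phi+\kappa\cdot\chi$. The term $\frac12Q_1(\lambda\cdot Q_1\lambda)$ now contains neither $\phi$ nor $\chi$. At $\kappa=G=0$ it equals
\begin{equation}
\tfrac12Q_1(\xi\cdot\nabla_1\xi)=\tfrac12H\cdot H-\tfrac12\xi\cdot\mathcal D\xi .
\end{equation}
Each of its other terms has a factor $\kappa$ or $G$, after integration by parts. They can therefore be absorbed by local shifts $\phi\to\phi'$ and $\chi\to\chi'$. We obtain
\begin{equation}
\mathcal L'\simeq\mathcal L_A+\tfrac12H\cdot H-G\cdot\phi'+\kappa\cdot\chi' .
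\end{equation}
So $H$, $G$, $\phi'$, $\kappa$ and $\chi'$ are auxiliary. The field equations imply $F=0$ and $\kappa=0$. From $\xi=v^T\lambda$ and $v^TC_i=0$ we then get $Q_i\xi=(Q_iv^T)v\xi=-\mathcal A_i\xi$, as required.

We have thus obtained a finite formulation of the instanton model on all of $\mathbb R^{4k}$, with $n+8k'$ bosonic and $8k'$ fermionic auxiliary fields. This is the existence statement in II. It applies in particular to every $SO(32)$ instanton. The replacement $e_i\to\bar e_i$ gives the same result for the low-energy limit of the Complementary Model.

\section{Self-Dual Fields: Short Supermultiplets}\label{short}

Let $A$ now be any self-dual field on $U$. The commuting operators $D^{++}$ and $\nabla^+_Y$ make the trivial bundle $\mathbb C^n$ over $U\times S^2$ holomorphic. This is the Ward bundle \cite{Ward}. By a {\it real null subbundle} we mean a subbundle $L$, real analytic in $(X,u)$, with three properties.
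\begin{itemize}
\item[(N1)] $L$ has rank $n/2$ and the dot product vanishes on it. Equivalently, $L=L^\perp$.
\item[(N2)] $D^{++}$ and $\nabla^+_Y$ map $L$-valued functions to $L$-valued functions.
\item[(N3)] The fibres of $L$ at antipodal points of $S^2$ are complex conjugates.
\end{itemize}
We shall use $L$ to cut the harmonic multiplet down to finite size.

\subsection{Constraint and Gauge Invariance}

In Eqn.~(\ref{harm}) replace $Q$ by $\nabla$ and $\partial$ by $\mathcal D$. By Eqn.~(\ref{cov}) the algebra still closes. The first line of Eqn.~(\ref{LH}) still gives an invariant action, and the second line holds with $\mathcal D$ in place of $\partial$.

Let $\Psi$ be a superfield with $\nabla^+_{A'}\Psi=0$. We say that $\Psi$ {\it lies in} $L$ if, for a local frame $\ell(X,u)$ of $L$,
\begin{equation}\label{lies}
\ell^T\Psi=0,\qquad Q^-_{A'}(\ell^T\Psi)=0,\qquad Q^-_1Q^-_2(\ell^T\Psi)=0 .
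\end{equation}
These conditions do not depend on the frame. They are supersymmetric, because (N2) makes $Q^+_{A'}(\ell^T\Psi)$ a linear combination of the entries of $\ell^T\Psi$. They are also triangular. The first says that the lowest component of $\Psi$ is $L$-valued. The others fix each higher component modulo $L$, linearly in terms of the lower ones.

We impose the constraint and the gauge equivalence
\begin{equation}\label{constraint}
D^{++}\Lambda\ \text{ lies in }L,\qquad\qquad
\Lambda\sim\Lambda+\Xi\quad\text{if }\Xi\text{ lies in }L .
\end{equation}
They are compatible, since $D^{++}\Xi$ lies in $L$ by (N2). Under a gauge transformation
\begin{equation}
\delta\mathcal L_H\simeq\int du\;Q^-_1Q^-_2\big(\Xi\cdot D^{++}\Lambda+\tfrac12\Xi\cdot D^{++}\Xi\big),
\end{equation}
and this vanishes by (N1). Hence both the supersymmetry and the action descend to the space of constrained superfields modulo gauge transformations.

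\subsection{Component Fields}

At fixed $X$ write $L=\bigoplus_j\mathcal O(-d_j)$ and $d=\sum_jd_j$. Since $L$ is a subbundle of a trivial bundle, $d_j\ge0$. If some $d_j$ vanished, $L$ would contain a constant vector $c\neq0$. By (N3) it would also contain $\bar c$, and $c\cdot\bar c\ne0$ would contradict (N1). So all $d_j\ge1$.

The quotient $P=\mathbb C^n/L$ is isomorphic to $L^*$. For $q=0,-1,-2$ it follows that $H^1(P(q))=0$ and
\begin{equation}\label{dims}
\dim\mathcal H_q=d+(q+1)\frac n2,\qquad \mathcal H_q=H^0(P(q)).
\end{equation}
In other words, $D^{++}$ acting on functions of charge $q$ modulo $L$ is surjective, with kernel $\mathcal H_q$. Choose a right inverse, and a lift $\iota$ of $\mathcal H_q$ to $\mathbb C^n$-valued functions, both of minimal $L^2$ norm. These choices respect the reality conditions by (N3). They depend analytically on $X$, because they come from an analytic family of surjective elliptic operators.

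The constants form a subspace $\mathbb C^n\subset\mathcal H_0$. Let $\mathcal H'$ be its orthogonal complement, of dimension $d-n/2$. For $y\in\mathcal H'$ put $\Lambda'=\iota y-\int du\,\iota y$.

The constraint prescribes $D^{++}\Lambda$, $D^{++}g_{A'}$ and $D^{++}\sigma-\mathcal D\Lambda$ modulo $L$, in that order. By surjectivity each step can be solved with no condition on the earlier ones. At each step the solution is fixed up to an element of $\mathcal H_q$ and an arbitrary $L$-valued function, and the latter is exactly the gauge freedom at that step. Every gauge orbit therefore has a unique representative
\begin{equation}\label{param}
\begin{aligned}
\Lambda&=\xi+\Lambda',\\
g_{A'}&=\iota h_{A'}+(\text{terms linear in }y),\\
\sigma&=\iota s+(\text{terms linear in }\xi,y,h),
\end{aligned}
\end{equation}
where $h_{A'}\in\mathcal H_{-1}$, $s\in\mathcal H_{-2}$, and the bracketed terms are produced by the right inverses.

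The fields $\xi,y,h,s$ are unconstrained and finite in number. All the operations used are nonlocal only in $u$. The induced supersymmetry transformations, including the compensating gauge transformations, are therefore local on the worldsheet. They obey Eqn.~(\ref{alg}) because they represent the action of the algebra on the quotient.

\subsection{Elimination of the Auxiliary Fields}

Insert Eqn.~(\ref{param}) in $\mathcal L_H$. Since $\mathcal D$ does not depend on $u$ and $\int du\,\Lambda'=0$, we find
\begin{equation}\label{reduced}
\mathcal L_H=-\tfrac12\xi\cdot\mathcal D\xi+\langle s,y\rangle+\langle h_2,h_1\rangle+\mathcal R,\qquad
\langle a,b\rangle=\int du\;\iota a\cdot D^{++}\iota b .
\end{equation}
Every term of $\mathcal R$ contains $y$, and none contains $s$.

Both pairings are nondegenerate. Suppose $b\in\mathcal H_q$, with $q=0$ or $-1$, pairs to zero with all of $\mathcal H_{-q-2}$. The function $D^{++}\iota b$ is $L$-valued, so by Serre duality it equals $D^{++}\nu$ for some $L$-valued $\nu$. Thus $\iota b-\nu$ is annihilated by $D^{++}$. For $q=-1$ it must vanish, so $b=0$. For $q=0$ it is constant, so $b\in\mathbb C^n$. Since $\dim\mathcal H'=\dim\mathcal H_{-2}$, the claim follows.

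After integration by parts, $\mathcal R$ can now be absorbed by a local shift $s\to s'$:
\begin{equation}
\mathcal L_X+\mathcal L_H\simeq\mathcal L_A+\langle s',y\rangle+\langle h_2,h_1\rangle .
\end{equation}
Hence $y$, $h$ and $s'$ are auxiliary. When $y=h=0$ we have $g=0$, and so $\nabla_i\Lambda=0$. The variation $Q_i\Lambda=-\mathcal A_i\xi$ is independent of $u$ and already has the form (\ref{param}). It reproduces the transformation in Eqn.~(\ref{LA}).

By Eqn.~(\ref{dims}) and the reality conditions, $h_{A'}$ contains $2d$ real bosons, while $y$ and $s'$ together contain $2d-n$ real fermions. This proves the first half of III. A covariantly constant quaternionic structure gives an example with $d=n/2$, namely the image of $u^{+A}\Gamma_{A1}$. This is the situation of Ref.~\cite{HP}.

\section{Self-Dual Fields: The Obstruction}\label{obstruction}

Assume that the model (\ref{LA}) has a finite off-shell formulation on a connected open set $U$. We shall extract a real null subbundle from its linearization.

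Write $u^+\propto(1,\zeta)$, normalize $\nabla^+_Y=\nabla_{1Y}+\zeta\nabla_{2Y}$, and define
\begin{equation}\label{Qz}
Q=Q_{11}+\zeta(Q_{12}+Q_{21})+\zeta^2Q_{22}.
\end{equation}
Then $Q^2=0$ and $\{Q,Q_{22}\}=\partial$. On functions of $X$ this supercharge acts as $\psi^Y(\partial_{1Y}+\zeta\partial_{2Y})$, where $\psi^Y=\psi_1^Y+\zeta\psi^Y_2$. Only $Q_1$, $Q_2$ and $Q_4$ will be used. Any other three supercharges are related to these by the $SU(2)'$ symmetry of Eqn.~(\ref{LA}).

Let $\mathcal M$ be the field of fractions of the complex-valued real analytic functions on $U$. We treat $\zeta$, $p=\partial_{++}$ and $\partial$ as commuting indeterminates, and set
\begin{equation}
\mathbb K=\mathcal M(\zeta),\qquad\mathbb F=\mathbb K(p).
\end{equation}
We need two involutions. The adjoint $\dagger$ transposes matrices, reverses the signs of $p$ and $\partial$, and fixes $\mathbb K$. The conjugation $\tau$ conjugates $\mathcal M$, sends $\zeta$ to $-1/\zeta$, and fixes $p$ and $\partial$. Eqn.~(\ref{spinor}) gives $\tau(Q)=\zeta^{-2}Q$.

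\subsection{Fluctuations about a Vacuum}\label{fluct}

A symmetry of the action preserves the ideal generated by the field equations, and this ideal contains $f$. So $Q_if$ vanishes on solutions. Every vacuum $X=\text{constant}$, with the other fields zero, is therefore invariant under the off-shell supersymmetry.

Collect the bosonic fluctuations about it in a column $\varphi$. Collect the fermionic ones in a column $\vartheta$ of length $N$, with $\delta\xi$ first. The quadratic Lagrangian is
\begin{equation}
\tfrac12\varphi^TK_b\varphi+\tfrac12\vartheta^TK_f\vartheta,\qquad K_b^\dagger=K_b,\quad K_f^\dagger=-K_f .
\end{equation}
By property (c), the action differs from the original one by terms at least quadratic in $f$. Also $f$ is a differential linear combination of $\delta S/\delta f$, so the auxiliary blocks of $K_b$ and $K_f$ have inverses polynomial in $\partial$ and $p$. The blocks for $X$, $\psi$ and $\xi$ are $-\partial p$, $-p$ and $-\partial$. Thus $K_b$ is invertible over $\mathbb F(\partial)$, and
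\begin{equation}\label{Kf}
K_f=\begin{pmatrix}-\partial\,1_n&0\\0&K'\end{pmatrix},\qquad K'|_{\partial=0}\ \text{ is invertible over }\mathbb F .
\end{equation}

Write the linearized transformations as $Q\varphi=\alpha\vartheta$ and $Q\vartheta=\beta\varphi$. Let $\alpha'$ and $\beta'$ be the corresponding matrices for $Q_{22}$. Closure and invariance give
\begin{equation}\label{rel}
\alpha\beta=0,\qquad\beta\alpha'+\beta'\alpha=\partial,\qquad K_b\alpha+\beta^\dagger K_f=0 .
\end{equation}

Consider the space of row vectors
\begin{equation}
Z=\{m\in\mathbb F(\partial)^N:\ m\beta=0\}.
\end{equation}
It describes the $Q$-invariant linear combinations $m\vartheta$. The first two relations in Eqn.~(\ref{rel}) show that $Z$ is the row space of $\alpha$. The third gives $\alpha K_f^{-1}m^\dagger=-K_b^{-1}(m\beta)^\dagger$. So $Z$ is its own orthogonal complement for the nondegenerate form $mK_f^{-1}m'^\dagger$. In particular $\dim Z=N/2$.

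Let $Z_0\subset\mathbb F^N$ consist of the values at $\partial=0$ of those $m\in Z$ that are polynomial in $\partial$. These $m$ form a direct summand of $\mathbb F[\partial]^N$, since the quotient is torsion free. Hence $\dim Z_0=N/2$. Split $m=(m_1,m_2)$ as in Eqn.~(\ref{Kf}), and let $\hat L\subset\mathbb F^n$ be the image of $Z_0$ under projection to the first block.

For polynomial $m,m'\in Z$ orthogonality reads
\begin{equation}\label{residue}
-\frac{m_1m_1'^\dagger}{\partial}+m_2K'^{-1}m_2'^\dagger=0 .
\end{equation}
The residue at $\partial=0$ shows that $\hat L$ is isotropic for the form $ss'^\dagger$. So $\dim\hat L\le n/2$. If $m_1$ and $m_1'$ both vanish at $\partial=0$, then so does the first term of Eqn.~(\ref{residue}). The kernel of $Z_0\to\hat L$ is therefore isotropic for $K'^{-1}|_{\partial=0}$, and has dimension at most $(N-n)/2$. The two dimensions add up to $N/2$, so both bounds are attained:
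\begin{equation}
\dim\hat L=n/2 .
\end{equation}
Moreover $\hat L$ is stable under $\tau$, because $\tau(\beta)=\zeta^{-2}\beta$.

\subsection{Dependence on the Vacuum}

We next show that $\nabla^+_Y$ preserves $\hat L$. For this we linearize about the larger family of solutions in which both $X$ and $\psi$ are constant and $\xi=f=0$. This family is preserved by $Q$, and $Q\psi=0$ on it.

Linear expressions in the fluctuations form a free module over the Grassmann algebra generated by the background components $\psi^\mu$ over $\mathbb F[\partial]$. The operator $Q$ acts both on the coefficients and on the fluctuations. It squares to zero and never lowers the degree in $\psi$.

Let $m\in Z$ be polynomial in $\partial$, and let $s\in\hat L$ be its image. Since $m\beta=0$,
\begin{equation}\label{first}
Q(m\vartheta)=\psi^\mu\,m_{(\mu)}\vartheta+O(\psi^2)
\end{equation}
for some rows $m_{(\mu)}$ that are polynomial in $\partial$. Applying $Q$ again gives $\psi^\mu m_{(\mu)}\beta\varphi=0$. Hence each $m_{(\mu)}$ belongs to $Z$. Call its image $s_{(\mu)}\in\hat L$.

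Now work modulo $O(\psi^2)$ and modulo the linearized field equations. Both are preserved by $Q$. In these backgrounds $\Omega=O(\psi^2)$, and $p$ is invertible in $\mathbb F$. So the linearized equations are generated by
\begin{equation}
\delta f=0,\qquad\delta\psi=0,\qquad\partial\,\delta X=0,\qquad\partial\,\delta\xi=0 .
\end{equation}
The components of $\delta\xi$ remain independent in the quotient, and $m\vartheta$ reduces to $s\cdot\delta\xi$. By property (c), $Q\,\delta\xi$ reduces to $-\psi^Y(A_{1Y}+\zeta A_{2Y})\delta\xi$. Since $A$ is antisymmetric, Eqn.~(\ref{first}) becomes
\begin{equation}
\psi^Y(\nabla^+_Ys)\cdot\delta\xi=\psi^\mu s_{(\mu)}\cdot\delta\xi .
\end{equation}
The $\psi^Y$ are linearly independent combinations of the $\psi^\mu$. Therefore $\nabla^+_Ys\in\hat L$.

\subsection{The Null Subbundle}\label{bundle}

Let $L\subset\mathbb K^n$ consist of the values at $p=0$ of those $s\in\hat L$ that are polynomial in $p$. As before, this specialization preserves the dimension. At $p=0$ the form $ss'^\dagger$ becomes the dot product, so $L=L^\perp$. The operations $\tau$ and $\nabla^+_Y$ commute with setting $p=0$, so they preserve $L$.

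Scale the Pl\"ucker coordinates of $L$ to be coprime polynomials in $\mathcal M[\zeta]$. They satisfy a B\'ezout identity. Remove from $U$ the zeros of the denominators in these polynomials and in that identity, and the zeros of one nonzero coefficient of top degree. What remains is a dense open set $U'$. Over $U'$ the Pl\"ucker vector vanishes nowhere on the Riemann sphere, so $L$ is a subbundle over $U'\times S^2$.

This subbundle has property (N1). It has property (N2) because it is holomorphic in $\zeta$ and stable under $\nabla^+_Y$. Stability under $\tau$ is property (N3). This completes the proof of III.

\subsection{Divisibility by Four}

Fix $X\in U'$. Since $L$ is null, $L\cap\bar L=0$. Let $J(\zeta)$ be $i$ on $L$ and $-i$ on $\bar L$. This is a real antisymmetric orthogonal matrix, and its Pfaffian $\pm1$ is constant on the sphere by continuity. By (N3), $J$ changes sign under the antipodal map. So $(-1)^{n/2}=1$, and $4\mid n$. This completes the proof of II.

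The same argument applies to the linear model (\ref{LW}) at a zero of $V$. All $C_i$ vanish there, so it is a supersymmetric vacuum. Put $z=(X,\phi)$ and $\eta=(\psi,\chi)$, and write Eqn.~(\ref{scalars}) as $Q_iz=\gamma_i\eta$ and $Q_i\eta=\gamma_i^T\partial z$.

To first order $\Upsilon=W\delta\eta$ for a constant real matrix $W$. Eqn.~(\ref{ids}) then gives $C_i=W\gamma_i^T\delta z$. By Eqn.~(\ref{W}) the norm of $C_i$ is independent of $i$. Since $\gamma_1=1$, the kernel of $W$ is stable under the anticommuting complex structures $\gamma_2^T$ and $\gamma_3^T$. Its dimension, and hence the rank of $W$, is a multiple of four.

The $n_0=n-\operatorname{rank}W$ components of $\lambda$ orthogonal to the image of $W$ have kinetic operator $-\partial$. The block of the other physical fermions is
\begin{equation}
\begin{pmatrix}-\partial&W\\-W^T&-p\end{pmatrix}.
\end{equation}
It is invertible at $\partial=0$, because $WW^T$ is invertible on the image of $W$. The physical bosonic block $-\partial p-W^TW$ is invertible over $\mathbb F(\partial)$. Thus Eqn.~(\ref{Kf}) holds with $n_0$ in place of $n$. Sections \ref{fluct} and \ref{bundle}, with $\mathcal M=\mathbb C$, produce a subbundle of $\mathbb C^{n_0}$ over $S^2$ that obeys (N1) and (N3). Hence $4\mid n_0$, and so $4\mid n$.

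Finally, $Q_1^2=\partial$ makes the linearized $Q_1$ an isomorphism between bosons and fermions over $\mathbb F(\partial)$. The original fields contain $n$ more fermions than bosons, so at least $n$ auxiliary fields are needed. Eqn.~(\ref{finite}) is therefore minimal, and the proof of I is complete.

\section{Case of Constant Field Strength}\label{constant}

We now show that the condition in III is strictly stronger than $4\mid n$. On $\mathbb R^4$ use the coordinates $X^{11}=t$, $X^{21}=w$, $X^{22}=\bar t$ and $X^{12}=-\bar w$. Let $T$ be an imaginary antisymmetric $n\times n$ matrix, with real eigenvalues $q$ of multiplicities $n_q$. The gauge field
\begin{equation}\label{abelian}
A=(w\,dt-\bar w\,d\bar t)\,T
\end{equation}
is real and has constant curvature. It is self-dual, since the operators
\begin{equation}
\nabla^+_1=\partial_t+\zeta\partial_w+wT,\qquad
\nabla^+_2=-\partial_{\bar w}+\zeta(\partial_{\bar t}-\bar wT)
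\end{equation}
commute. Fix any connected open set $U$, with $\mathcal M$ and $\mathbb K$ as in Section \ref{obstruction}.

We first show that, for a constant $\mu\ne0$, the equation
\begin{equation}\label{rat}
(\partial_t+\zeta\partial_w+\mu w)\,r=0
\end{equation}
has no nonzero solution in $\mathbb K$. Suppose it has one. Expand it at $\zeta=\infty$ as $r=\zeta^a\sum_{j\ge0}r_j\zeta^{-j}$, with $r_0\ne0$. Then
\begin{equation}
\partial_wr_0=0,\qquad\partial_wr_{j+1}=-(\partial_t+\mu w)r_j .
\end{equation}
By induction $r_j$ is a polynomial in $w$, with coefficients in the kernel of $\partial_w$. Its leading term is $r_0(-\mu w^2/2)^j/j!$. The coefficient of $w^{2l(l+1)}$ in the Hankel determinant $\det(r_{i+j})_{0\le i,j\le l}$ is therefore
\begin{equation}
r_0^{\,l+1}(-\mu/2)^{l(l+1)}\det\Big(\frac1{(i+j)!}\Big)_{0\le i,j\le l}.
\end{equation}
Kronecker's criterion states that a power series is rational if and only if these Hankel determinants vanish for all large $l$ \cite{Salem}. Rationality of $r$ would then imply rationality of the exponential series, which is false.

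Now suppose the model has a finite formulation on $U$, and let $L\subset\mathbb K^n$ be the subspace of Section \ref{bundle}. In a basis $\varepsilon_a$ of eigenvectors of $T$, choose a reduced echelon basis of $L$,
\begin{equation}
s_a=\varepsilon_a+\sum_br_{ab}\,\varepsilon_b ,
\end{equation}
where $a$ runs over the pivot indices and $b$ over the others. Since $\nabla_1^+s_a\in L$, comparison of the pivot entries gives $\nabla^+_1s_a=q_aws_a$. So $r_{ab}$ obeys Eqn.~(\ref{rat}) with $\mu=q_b-q_a$, and it vanishes unless $q_a=q_b$.

Thus $L$ is the direct sum of its intersections $L_q$ with the eigenspaces of $T$. The dot product pairs the eigenvalues $q$ and $-q$, so $L=L^\perp$ gives $\dim L_q+\dim L_{-q}=n_q$. The conjugation $\tau$ exchanges $L_q$ and $L_{-q}$. Hence every $n_q$ is even.

Conversely, suppose every $n_q$ is even and $4\mid n$. Then $\mathbb R^n$ splits into copies of $\mathbb H$, on each of which $iT$ acts as right multiplication by an imaginary quaternion. Left multiplication is a covariantly constant quaternionic structure, and Section \ref{short} applies.

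To sum up, the model with gauge field (\ref{abelian}) has a finite formulation if and only if $4\mid n$ and every charge has even multiplicity. For $T$ of rank two the nonzero charges have multiplicity one, whatever the value of $n$. This proves IV.

\section{Conclusions}\label{conclusions}

For ADHM instantons the only obstruction to a finite set of auxiliary fields is the number of chiral fermions modulo four. This holds for the Original, Complementary and Complete linear models and for the nonlinear instanton models. For general self-dual fields there is a further obstruction, which lies in the holomorphic structure of the Ward bundle. The example of Section \ref{constant} shows that infinite multiplets cannot be avoided in general, even for $n=32$.

Our results have some limits. They are classical, and they do not address the large $N=4$ infrared symmetry proposed for the Complete Model in Ref.~\cite{AS}. The choice of $\Gamma_i$ or of $L$ can break flavour symmetries of the on-shell theory; for free fermions this is known to be unavoidable \cite{GS}. Finally, the converse in III gives a subbundle only away from a proper analytic subset of the target. It remains open which singularities of $L$ are compatible with a formulation that is regular everywhere.

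\appendix
\section{Harmonic Calculus}\label{app}

We collect the standard facts used above; see Refs.~\cite{GIKOS,GS} for the formalism. The harmonics $u^{\pm A}$ form an $SU(2)$ matrix, with $\epsilon_{AB}u^{+A}u^{-B}=1$. A harmonic function of charge $q$ is a smooth section of $\mathcal O(q)$ over $S^2=\mathbb{CP}^1$. The derivative $D^{++}=u^{+A}\partial/\partial u^{-A}$ raises the charge by two and is the Cauchy-Riemann operator of this bundle. Its kernel consists of the constants for $q=0$ and is zero for $q<0$. The invariant integral $\int du$ is normalized to one and allows integration by parts.

The special conjugation is complex conjugation combined with the antipodal map $\zeta\to-1/\bar\zeta$. It commutes with $D^{++}$ and squares to $(-1)^q$. The fields $\Lambda$ and $\sigma$ are real under it, while $g_1$ and $g_2$ are conjugate to each other up to a sign. With these conditions $\mathcal L_H$ is real.

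By Grothendieck's theorem, every holomorphic vector bundle on $\mathbb{CP}^1$ is a sum of line bundles $\mathcal O(l)$. For $l\ge-1$ one has $\dim H^0(\mathcal O(l))=l+1$ and $H^1(\mathcal O(l))=0$. For a holomorphic bundle $L$, Serre duality takes the following form. An $L$-valued function of charge $q+2$ is $D^{++}$ of an $L$-valued function if and only if its pairing with every element of $H^0(L^*(-q-2))$ integrates to zero.

\end{document}
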